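\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lie}{\mathcal L_{\vec N}}

\begin{document}

\title{Nonlinear wave zone in the Ho\v{r}ava-Lifshitz theory at the kinetic-conformal point: a logarithmic departure from General Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the first nonlinear effect of the Lorentz violating coupling $\alpha$ on the radiation of the Ho\v{r}ava-Lifshitz theory at the kinetic-conformal point. Previous analyses of the wave zone stop at leading order, where the transverse traceless modes are free. We show that these modes are independent of $\alpha$ through second order in the amplitude. At third order the Newtonian background of the wave produces a phase that grows as $\log t$, and we obtain its dependence on $\alpha$ in closed form. This holds order by order in the complete theory, with up to six spatial derivatives. In the low energy regime we prove that the expansion converges to exact solutions for times inversely proportional to the amplitude. There the phase is a direction dependent delay with respect to General Relativity, nonzero for every wave packet when $\alpha\neq0$. Its multipoles $l\geq2$ appear as an $r^{-3}$ term in the Weyl component for which peeling requires $r^{-5}$. As a preliminary step we solve all the constraints in terms of independent canonical variables.
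\end{abstract}

\section{Introduction}

A gravitational wave reaches a detector after travelling an enormous number of wavelengths. Observations therefore test both the local equation that the wave obeys and any small effect that accumulates along the way.

Ho\v{r}ava-Lifshitz gravity \cite{Horava}, as extended by Blas, Pujol\`as and Sibiryakov \cite{BPS}, replaces local Lorentz invariance by a preferred foliation and allows up to six spatial derivatives in the potential. At the value $\lambda=1/3$ of the kinetic coupling, the kinetic-conformal point, two additional second class constraints remove the scalar mode \cite{BRS,BR16}. Two couplings survive at low energies, $\beta$ and $\alpha$. The first sets the speed of the waves. For $\alpha=0$ the theory is General Relativity (GR) in maximal slicing \cite{BR10}. For $\alpha\neq0$ it still has the linearized dynamics of GR \cite{BRS} and an Einstein quadrupole formula \cite{BR18}.

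The known results on its nonlinear radiation follow the wave zone analysis of Arnowitt, Deser and Misner (ADM) \cite{ADM61}. Assuming a $1/r$ fall-off, Mestra-P\'aez, Pe\~na and Restuccia \cite{MPR1} showed that at low energies the transverse traceless (TT) modes obey the linear wave equation up to terms $\cO(1/r^2)$, although a Newtonian background of order $1/r$ is present. They concluded that this background does not interfere with the radiation, and that for $\beta=1$ the waves are those of GR. The same authors then obtained the corresponding leading order result for the complete potential \cite{MPR2}, and a gauge vector was added in \cite{MRT}. The recent study of propagation in \cite{AF} and the asymptotic analysis of the related Einstein-aether theory in \cite{HWZ} are linear.

A term $\cO(1/r^2)$ in the wave equation is not always negligible. If it oscillates with the wave, it integrates to a logarithm. This mechanism is familiar from Coulomb scattering \cite{Dollard} and from Hartree equations \cite{HN,Pusateri}. It also acts in GR, where it produces the delay $2GM\log r$, isotropic in the rest frame of the source \cite{Blanchet,Lindblad}. The question is whether the Ho\v{r}ava-Lifshitz theory has the same logarithm as GR.

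We prove here that it does not. We expand the radiative fields in the amplitude $\eps$ of an arbitrary wave packet. The orders $\eps$ and $\eps^2$ do not depend on $\alpha$. The order $\eps^3$ depends on $\alpha$ through a phase proportional to $\log t$, which we compute for the complete potential. At low energies, and for $\beta=1$, this phase means that the radiation travelling in the direction $n$ lags behind that of GR by
\begin{equation}\label{delay}
\delta t(n)=\frac{4G\alpha}{2-\alpha}\,\log t\int_{S^2}\frac{dE}{d\Omega'}\,\frac{d\Omega'}{|n-n'|},
\end{equation}
where $dE/d\Omega$ is the angular distribution of the radiated energy. No fall-off in the wave zone is assumed: the asymptotic behaviour is derived from the initial data. The leading order equations of \cite{MPR1,MPR2} are not contradicted, but the agreement with GR holds through second order and no further.

Section \ref{sec2} presents the theory in variables that isolate $\alpha$. In section \ref{sec3} we solve the constraints and find the first $\alpha$ dependent term of the energy. In section \ref{sec4} we construct exact low energy solutions. Section \ref{sec5} derives the logarithmic phase, and section \ref{sec6} compares with GR. Section \ref{sec7} contains the conclusions and the limits of the result.

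\section{Foliation, Hamiltonian and constraints}\label{sec2}

We work in vacuum, on leaves $t=\text{const}$ diffeomorphic to $\mathbb R^3$, in units $16\pi G=1$. With $\pi=g_{ij}\pi^{ij}$ and $a_i=\partial_i\log N$, the Hamiltonian is \cite{BRS,BR16}
\begin{gather}
H=\int d^3x\Big\{N\sqrt g\Big[\frac{\pi^{ij}\pi_{ij}}{g}-\cV\Big]-2N_j\nabla_i\pi^{ij}-\mu\pi\Big\}+\beta E_{ADM},\label{H}\\
\cV=\beta R+\alpha a_ia^i+\cV_h .
\end{gather}
The low energy regime is $\cV_h=0$. In the complete theory $\cV_h$ is any parity even combination of scalars with four and six derivatives formed from $R_{ij}$, $a_i$ and $\nabla_i$. After integration by parts it is at least quadratic in $R_{ij}$ and $a_i$, with quadratic part
\begin{align}
&\alpha_1R\nabla_ia^i+\alpha_2\nabla_ia_j\nabla^ia^j+\beta_1R_{ij}R^{ij}+\beta_2R^2\nonumber\\
&+\alpha_3\nabla^2R\,\nabla_ia^i+\alpha_4\nabla^2a_i\nabla^2a^i+\beta_3\nabla_iR_{jk}\nabla^iR^{jk}+\beta_4\nabla_iR\nabla^iR .
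\end{align}
All the cubic and higher terms are kept.

The multipliers impose $\nabla_i\pi^{ij}=0$ and $\pi=0$. The two secondary constraints state that $H$ is stationary under variations of $N$ and under the rescalings $g_{ij}\to e^sg_{ij}$, $\pi^{ij}\to e^{-s}\pi^{ij}$. We make both variations explicit by writing
\begin{equation}\label{param}
N=e^\nu,\qquad g_{ij}=e^{4\chi-2\nu}\gamma_{ij},\qquad \pi^{ij}=e^{2\nu-4\chi}P^{ij},\qquad u=(\chi,\nu).
\end{equation}
This is the conformal method \cite{York} with a power of the lapse in the conformal factor, a device also used in \cite{GJ}. The constraints on the momentum are conformally invariant and become
\begin{equation}\label{mom}
\gamma_{ij}P^{ij}=0,\qquad \partial_jP^{ij}+\Gamma^i_{jk}(\gamma)P^{jk}=0 .
\end{equation}
Up to a divergence, $N\sqrt gR=\sqrt\gamma\,e^{2\chi}(R_\gamma+8|\nabla\chi|^2-2|\nabla\nu|^2)$. When (\ref{mom}) holds, the Hamiltonian is therefore
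\begin{equation}\label{cH}
\cH=\int d^3x\Big\{e^{4\nu-6\chi}\frac{P^{ij}P_{ij}}{\sqrt\gamma}
+\sqrt\gamma\,e^{2\chi}\big[(2\beta-\alpha)|\nabla\nu|^2-8\beta|\nabla\chi|^2-\beta R_\gamma\big]-N\sqrt g\,\cV_h\Big\}.
\end{equation}
Indices are moved with $\gamma$, and the second derivatives in the term $\beta R_\gamma$ are integrated by parts. The surface terms cancel $\beta E_{ADM}$. The secondary constraints are now $\delta\cH/\delta u=0$, and $\alpha$ appears only in the coefficient of $|\nabla\nu|^2$.

Let $\gamma_{ij}=\delta_{ij}+q_{ij}$ and $p=P^{TT}$, where $q$ is TT and TT always refers to the flat metric. No scalar is linear in a TT tensor, so the quadratic part of (\ref{cH}) splits as
\begin{equation}\label{quad}
\int d^3x\,\Big[p^2+\tfrac14(\omega q)^2\Big]+\tfrac12\langle u,M_\alpha u\rangle,\qquad
\omega^2=\beta k^2-\beta_1k^4-\beta_3k^6 .
\end{equation}
Here $\langle\,,\rangle$ is the $L^2$ pairing, and functions of $k$ act as Fourier multipliers. The $2\times2$ symmetric matrix $M_\alpha$ has the form
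\begin{equation}\label{M}
M_\alpha=k^2m_\alpha(k^2),\qquad m_\alpha(0)=\mathrm{diag}\big(-16\beta,\;2(2\beta-\alpha)\big),
\end{equation}
with $m_\alpha$ a polynomial, which is constant at low energies.

We assume $\beta>0$ and $\beta_1,\beta_3\leq0$, and we set
\begin{equation}
v(k)=\nabla_k\omega,\qquad \kappa(k)=\frac{|k|\,\omega'}{\omega},\qquad\text{so that}\quad |v|=\omega'\geq\sqrt\beta,\quad\kappa>0 .
\end{equation}
We call $\alpha$ \emph{admissible} if $\det m_\alpha(k^2)\neq0$ for all $k^2\geq0$. This is the absence of zero modes required in \cite{MPR2}. At low energies it means $\alpha\neq2\beta$. In the complete theory it holds, for example, for all $\alpha<2\beta$ if $\alpha_1=\alpha_3=0$, $\alpha_2,\alpha_4\leq0$ and $3\beta_1+8\beta_2=3\beta_3+8\beta_4=0$.

\section{Energy and physical degrees of freedom}\label{sec3}

We now show that $(q,p)$ are independent canonical variables, and that their Hamiltonian $H_\alpha$ first depends on $\alpha$ at quartic order. At low energies the constraints have a unique small solution for every small $(q,p)$, analytic in these variables. In the complete theory the solution is a formal power series.

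The coordinate condition behind our choice of $\gamma$ is $\partial_j(g_{ij}/g_{kk})=0$. It is of ADM type \cite{ADM62} and agrees at linear order with the one in \cite{MPR1}, where the reduction was conditional on the convergence of an iteration.

For $0\leq\sigma\leq1$ let $\cY_\sigma$ be the space with norm
\begin{equation}
\|h\|_\sigma=\|e^{\sigma|k|}(1+k^2)\hat h\|_{L^2},
\end{equation}
where the Fourier transform is unitary. Let $\cX_\sigma=|k|^{-1}\cY_\sigma$ and $\cZ_\sigma=|k|\,\cY_\sigma$. Thus $\partial$ maps $\cX$ to $\cY$ and $\cY$ to $\cZ$, and $\Delta:\cX\to\cZ$ is an isomorphism. Uniformly in $\sigma$,
\begin{equation}\label{prod}
\cX\cdot\cY\subset\cY,\qquad \cX\cdot\cX\subset\cX,\qquad \cY\cdot\cY\subset\cZ,\qquad \cX\cdot\cZ\subset\cZ .
\end{equation}
To see this, note that $e^{\sigma|k|}$ is submultiplicative and that $e^{\sigma|k|}\hat h\in L^1$ for $h$ in $\cX$ or $\cY$. Young's inequality gives the first inclusion and also $\cY\cdot\cY\subset\cY$. The Leibniz rule gives the second. A product of two $L^2$ functions has a bounded Fourier transform, and $|k|^{-1}$ is locally square integrable, which gives the third. The last follows from $h\,\partial h'=\partial(hh')-h'\partial h$.

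Take $q\in\cX$ and $p\in\cY$. A symmetric tensor is determined by its TT part, its trace and its divergence. Hence (\ref{mom}) is equivalent to
\begin{equation}\label{Peq}
P=p-A(q_{ij}P^{ij})-B(\Gamma^i_{jk}P^{jk}),
\end{equation}
where $A$ and $B$ are multipliers homogeneous of degrees $0$ and $-1$. By (\ref{prod}), the last two terms define an operator on $\cY$ of norm $\cO(\|q\|_\cX)$. For small $q$ the Neumann series converges and gives a unique $P$, linear in $p$ and analytic in $q$.

Consider next $\delta\cH/\delta u=0$ at low energies. Each term is an analytic function of $(q,u)$ multiplied either by a second derivative or by two factors among $P$, $\partial q$, $\partial u$. By (\ref{prod}) it defines an analytic map into $\cZ$. Its derivative in $u$ at the origin is the isomorphism $M_\alpha:\cX\to\cZ$. The implicit function theorem gives a unique small $u(q,p)\in\cX$, analytic on a ball whose radius does not depend on $\sigma$. We define $H_\alpha(q,p)$ as the value of $\cH$ on this solution. For fields with $1/r$ fall-off it is the surface energy of \cite{MPR1}.

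Since $\pi=0$ and $\dot q$ is TT,
\begin{equation}
\int\pi^{ij}\dot g_{ij}=\int P^{ij}\dot q_{ij}=\int p^{ij}\dot q_{ij},
\end{equation}
so $q$ and $p$ are conjugate. We must still check that a solution of Hamilton's equations for $H_\alpha$, with $\sigma>0$, solves all the field equations. In the variables (\ref{param}) these are $\dot\gamma=V$ and $\dot P=W$, where
\begin{equation}\label{VW}
V=\frac{\delta\cH}{\delta P}+\Lie\gamma+\tilde\mu\gamma,\qquad
W=-\frac{\delta\cH}{\delta\gamma}+\Lie P-\tilde\mu P,
\end{equation}
$\Lie$ is the Lie derivative along the shift, and $\tilde\mu=-\mu-(\partial_t-N^i\partial_i)(4\chi-2\nu)$.

We fix $(N^i,\tilde\mu)\in\cX\times\cY$ by requiring that $V$ be TT. At $q=0$ this requires only the inversion of $\delta_{ij}\Delta+\frac13\partial_i\partial_j$, so it has a unique solution for small $q$. By (\ref{prod}), $V\in\cY$ and $W\in\cZ$ are analytic in $(q,p)$. They are the derivatives, up to the sign of $W$, of $\cH+\int P\cdot(\Lie\gamma+\tilde\mu\gamma)$, and the added term vanishes when (\ref{mom}) holds. Since $\cH$ is stationary in $u$,
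\begin{equation}
\delta H_\alpha=\int(V\cdot\delta P-W\cdot\delta q)=\int(V\cdot\delta p-W\cdot\delta q).
\end{equation}
Hamilton's equations therefore read $\dot q=V$ and $\dot p=W^{TT}$.

The functional $\cH$ is invariant under spatial diffeomorphisms and under rescalings of $(\gamma,P)$ compensated by $\chi$. As $u$ is stationary, the corresponding Noether identities say that $(V,W)$ is tangent to the surface (\ref{mom}). So is $(V,\dot P)$. Then $\dot P-W$ solves (\ref{Peq}) with $p=0$, in $\cY_{\sigma'}$ for $\sigma'<\sigma$, and it vanishes. This proves the claim.

For the complete theory we use fields with compactly supported Fourier transform. Every order of the expansion in $(q,p)$ has the same property, and on such fields $m_\alpha^{-1}$ and additional derivatives are bounded operators. The construction above then holds order by order.

We now extract the dependence on $\alpha$. Expanding in $u$,
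\begin{equation}
\cH=\cH\big|_{u=0}+\langle u,S\rangle+\tfrac12\langle u,M_\alpha u\rangle+\dots ,
\end{equation}
where $S=(S_\chi,S_\nu)$ is local and quadratic in $q$, $p$ and their derivatives. Neither $\cH|_{u=0}$ nor $S$ contains $\alpha$. The Newtonian background is $u=-M_\alpha^{-1}S+\cO(3)$, where $\cO(n)$ denotes order $n$ in $(q,p)$. The omitted terms are then $\cO(5)$. For two admissible values $\alpha,\alpha'$, with all other couplings equal, we obtain
\begin{equation}\label{H4}
H_\alpha-H_{\alpha'}=-\tfrac12\big\langle S,(M_\alpha^{-1}-M_{\alpha'}^{-1})S\big\rangle+\cO(5).
\end{equation}
At low energies $S_\nu=4p^2$, in agreement with the lapse equation $(2\beta-\alpha)\nabla^2N=2N\pi^{ij}\pi_{ij}/g$ of \cite{BR17}, and
\begin{equation}\label{H4low}
H_\alpha-H_0=-\frac{\alpha}{2\pi\beta(2\beta-\alpha)}\iint\frac{p^2(x)\,p^2(y)}{|x-y|}\,d^3x\,d^3y+\cO(5).
\end{equation}

In the complete theory $S$ depends on the cubic terms of $\cV_h$, but we shall need only the integral of $S_\nu$, which scaling determines. For constant $\nu$ and $\chi=0$ we have $N=e^\nu$ and $g=e^{-2\nu}\gamma$. The part of $\cH$ quadratic in $(q,p)$ is then $\int[e^{4\nu}p^2+\frac14e^{-2\nu}q\,\omega^2(e^\nu k)\,q]$. Its derivative at $\nu=0$ is
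\begin{equation}\label{Sint}
\int S_\nu\,d^3x=\int\Big[4p^2+\tfrac12\,q\,\omega^2(\kappa-1)\,q\Big]d^3x .
\end{equation}

\section{Radiative solutions}\label{sec4}

We combine the canonical variables into the complex TT tensor
\begin{equation}
\psi=\tfrac12\omega q+ip .
\end{equation}
The quadratic energy is $\|\psi\|^2_{L^2}$, and the linear equation is $i\dot\psi=\omega\psi$. A \emph{packet} is a complex TT tensor $f$ with $\hat f\in C_c^\infty(\mathbb R^3\setminus\{0\})$. With initial data $\psi(0)=\eps f$, the equations determine recursively the series
\begin{equation}\label{series}
\psi=\eps\psi_1+\eps^2\psi_2+\eps^3\psi_3+\dots,\qquad \psi_1=e^{-i\omega t}f,
\end{equation}
whose coefficients are defined for all $t$. Theories with different $\alpha$ are compared at equal $f$, that is, at equal initial $(\gamma,P)$. From now on constants may depend on $f$ and on the couplings.

We show that at low energies there are $c_0,C>0$ such that (\ref{series}) converges to an exact solution for $t\geq0$ and $|\eps|(1+t)\leq c_0$, with
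\begin{equation}\label{rem}
\|\psi-\eps\psi_1-\eps^2\psi_2-\eps^3\psi_3\|_{L^2}\leq C\eps^4(1+t)^3 .
\end{equation}

We use the abstract Cauchy-Kowalewski theorem of Nirenberg and Nishida \cite{Nirenberg,Nishida}, in the following form. Suppose that, for all $0<\sigma'<\sigma<1$, the map $Q(\tau,w)$ is continuous from $\mathbb R\times\{\|w\|_\sigma<1\}$ to $\cY_{\sigma'}$, and that
\begin{equation}\label{CK}
\|Q(\tau,w)-Q(\tau,w')\|_{\sigma'}\leq\frac{C\|w-w'\|_\sigma}{\sigma-\sigma'},\qquad
\|Q(\tau,0)\|_\sigma\leq\frac{C}{1-\sigma}.
\end{equation}
Then $dw/d\tau=Q(\tau,w)$, $w(0)=0$, has a unique solution with $\|w\|_\sigma<1$ for $|\tau|<a(1-\sigma)$. The constant $a>0$ depends only on $C$, and the solution is a uniform limit of successive approximations.

Since $V\in\cY$, $W\in\cZ$ and $\omega=\sqrt\beta|k|$, the equation of motion has the form
\begin{equation}
\dot\psi=-i\omega\psi+|k|\,\mathcal N(\psi).
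\end{equation}
The map $\mathcal N$ sends a ball of $\cY_\sigma$ into $\cY_\sigma$, uniformly in $\sigma$. It is analytic in the pair $(\mathrm{Re}\,\psi,\mathrm{Im}\,\psi)$ and is $\cO(2)$. We complexify this pair. The free evolution $\mathcal U(t)$ rotates it by the angle $\omega t$ and remains an isometry.

Fix a small $\eps_0$. For complex $\eps$ with $|\eps|<\eps_0$, put $\psi=\eps\,\mathcal U(t)(f+w)$ and $\tau=\eps_0t$. Then
\begin{equation}
Q=\frac{1}{\eps\eps_0}\,\mathcal U(-t)\,|k|\,\mathcal N\big(\eps\,\mathcal U(t)(f+w)\big).
\end{equation}
Because $|k|\leq e^{(\sigma-\sigma')|k|}/(\sigma-\sigma')$ and $\mathcal N=\cO(2)$, the bounds (\ref{CK}) hold with $C$ independent of $\eps$ and $\eps_0$. The solution exists, with $\|w\|_{1/2}<1$, for $t<a/(2\eps_0)$. It is holomorphic in $\eps$ because the successive approximations are.

For a given $t$, choose $\eps_0=2c_0/(1+t)$ with $c_0$ small. For $|\eps|\leq\eps_0/2$, Cauchy's estimate bounds the Taylor remainder of $w$ after second order by $2(|\eps|/\eps_0)^3$. This is (\ref{rem}). For real $\eps$, section \ref{sec3} turns $\psi$ into a solution of all the field equations.

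\section{The gravitational fields in the wave zone at third order}\label{sec5}

We return to the complete theory, which includes the low energy regime. Let $\alpha$ and $\alpha'$ be admissible and let $f$ be any packet. Our main result is that $\psi_1$ and $\psi_2$ are the same for both values, while for $t\geq1$
\begin{equation}\label{main}
\boxed{\;e^{i\omega t}\big(\hat\psi_3^{\,\alpha}-\hat\psi_3^{\,\alpha'}\big)=i\,\Theta(k)\,\hat f(k)\log t+\hat b(k)+\cO(t^{-1/7})\quad\text{in }L^2.\;}
\end{equation}
Here $b\in L^2$ does not depend on time, and
\begin{gather}
\Theta(k)=c\,\omega(k)\,\big(1+\kappa(k)\big)\,\Phi\big(v(k)\big),\qquad c=\frac{\alpha-\alpha'}{2(2\beta-\alpha)(2\beta-\alpha')},\label{Theta}\\
\Phi(y)=\frac1{4\pi}\int\frac{\big(1+\kappa(k')\big)\,|\hat f(k')|^2}{|y-v(k')|}\,d^3k' .\label{Phi}
\end{gather}
The function $\Phi$ is a Coulomb potential in velocity space, as for Hartree equations \cite{HN,Pusateri}. The derivation below uses no convexity of $\omega$, so it covers dispersive and non-dispersive waves at once.

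By (\ref{H4}) the two equations of motion agree through quadratic order, so $\psi_1$ and $\psi_2$ agree. The difference of the two second order backgrounds is
\begin{equation}\label{U}
U=-K(k^2)\,(-\Delta)^{-1}S,\qquad K=m_\alpha^{-1}-m_{\alpha'}^{-1},\qquad K(0)=\mathrm{diag}(0,c),
\end{equation}
where from now on $S$, $q$ and $p$ are evaluated on $\psi_1$. The variation of the quartic term in (\ref{H4}) is $\langle U,\delta S\rangle$. Hence $d=\psi_3^\alpha-\psi_3^{\alpha'}$ satisfies $d(0)=0$ and
\begin{equation}\label{deq}
i\dot d=\omega d+\Big(\frac{i\omega}{2}\frac{\delta}{\delta p}+\frac{\delta}{\delta q}\Big)\langle U,S\rangle,
\end{equation}
with $U$ held fixed and the derivatives projected on TT tensors. We first bound $U$, then find its limit, and finally integrate (\ref{deq}).

By a \emph{free wave} we mean a function $\varphi_\pm=e^{\mp i\omega t}h$ with $\hat h\in C_c^\infty(\mathbb R^3\setminus\{0\})$. Each component of $S$ is a finite sum of products of two free waves. The rotation generators commute with the free evolution, so the Sobolev inequality on $S^2$ gives
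\begin{equation}
\int_0^\infty\sup_{n\in S^2}|\varphi_\pm(t,rn)|^2\,r^2dr\leq C .
\end{equation}
For $r\leq\sqrt\beta\,t/2$ the phase $k\cdot x\mp\omega t$ has gradient at least $\sqrt\beta\,t/2$. Integration by parts shows that $\varphi_\pm$ decays there faster than any power of $t$. Moreover, for all $x$,
\begin{equation}\label{sphere}
\int_{S^2}\frac{d\Omega}{|x-rn|^{3/2}}=\frac{4\pi}{r|x|}\Big(\sqrt{r+|x|}-\sqrt{\big|r-|x|\big|}\Big)\leq Cr^{-3/2}.
\end{equation}
These three facts together yield
\begin{equation}\label{kernel}
\sup_x\int\frac{|S(t,y)|}{|x-y|^{3/2}}\,d^3y\leq Ct^{-3/2}.
\end{equation}

The Fourier transform of $S$ is supported in a fixed ball, so a smooth cutoff may be inserted in any multiplier acting on it. With this cutoff, $(K(k^2)-K(0))/k^2$ has a Schwartz kernel. Likewise $K(k^2)/k^2$ times any monomial of positive degree has a kernel bounded by $C(1+|x|)^{-2}$. All these kernels are bounded by $C|x|^{-3/2}$, and (\ref{kernel}) gives, uniformly in $x$,
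\begin{equation}\label{Uest}
U_\nu=-c\,(-\Delta)^{-1}S_\nu+\cO(t^{-3/2}),\qquad U_\chi=\cO(t^{-3/2}),\qquad \partial^IU=\cO(t^{-3/2})\quad(|I|\geq1).
\end{equation}

We next prove the two limits
\begin{align}
(-\Delta)^{-1}S_\nu&=t^{-1}\Phi(x/t)+\cO(t^{-8/7})&&\text{uniformly in }x,\label{lim1}\\
\big[(-\Delta)^{-1}S_\nu\big]\varphi_\pm&=t^{-1}\Phi\big(\pm v(k)\big)\varphi_\pm+\cO(t^{-8/7})&&\text{in }L^2.\label{lim2}
\end{align}
Let $\vartheta$ be a smooth radial cutoff, equal to one near the origin and supported in the unit ball. Put $L=t^{2/7}$. The kernel of $(1-\vartheta(k))/k^2$ is $\cO(1/|x|)$ at the origin and decreases rapidly at infinity. By scaling, the kernel of $(1-\vartheta(\varrho k))/k^2$ is bounded by $C\varrho^{1/2}|x|^{-3/2}$. Taking $\varrho=t/L$ and using (\ref{kernel}),
\begin{equation}\label{low}
(-\Delta)^{-1}S_\nu=\frac1t\int\frac{d^3\zeta}{(2\pi)^3}\,\frac{\vartheta(\zeta/L)}{\zeta^2}\,e^{i\zeta\cdot x/t}\,I(t,\zeta)+\cO(t^{-1}L^{-1/2}),
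\end{equation}
where $I(t,\zeta)=\int e^{-i\zeta\cdot y/t}S_\nu(t,y)\,d^3y$.

Multiplication by $e^{i\zeta\cdot x/t}$ shifts the wave vector by $\zeta/t$. For $|\zeta|\leq L$ and large $t$, a Taylor expansion of $\omega$ and $\hat h$ gives
\begin{equation}\label{shift}
e^{i\zeta\cdot x/t}\varphi_\pm=e^{\pm i\zeta\cdot v(k)}\varphi_\pm+\cO\big((1+\zeta^2)/t\big)\quad\text{in }L^2 .
\end{equation}
We apply (\ref{shift}) and Plancherel's theorem to each product in $I$. The products of type $\varphi_+\varphi_+$ and $\varphi_-\varphi_-$ contain $e^{\mp2i\omega t}$. Since $\omega'\geq\sqrt\beta$, one radial integration by parts bounds them by $C(1+|\zeta|)/t$.

The products of type $\varphi_+\varphi_-$ add up to the integral of $e^{-i\zeta\cdot v(k)}$ times a Hermitian form in $\hat f(k)$. This form is fixed by its integral at $\zeta=0$ for all packets. Substituting $q=(\psi_1+\bar\psi_1)/\omega$ and $p=(\psi_1-\bar\psi_1)/2i$ in (\ref{Sint}), we find that it is $[2+(\kappa-1)]|\hat f|^2$. Therefore
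\begin{equation}
I(t,\zeta)=I_0(\zeta)+\cO\big((1+\zeta^2)/t\big),\qquad I_0(\zeta)=\int e^{-i\zeta\cdot v(k)}(1+\kappa)|\hat f|^2d^3k .
\end{equation}
Inserting this in (\ref{low}),
\begin{gather}
(-\Delta)^{-1}S_\nu=t^{-1}\Phi_L(x/t)+\cO\big(t^{-1}L^{-1/2}+t^{-2}L^3\big),\\
\Phi_L(y)=\int\frac{d^3\zeta}{(2\pi)^3}\,\frac{\vartheta(\zeta/L)}{\zeta^2}\,e^{i\zeta\cdot y}I_0(\zeta).\label{PhiL}
\end{gather}
The kernel bound with $\varrho=1/L$, together with (\ref{sphere}) at $r=\omega'$, gives $|\Phi-\Phi_L|\leq CL^{-1/2}$ everywhere. As $L^{-1/2}=L^3/t=t^{-1/7}$, this proves (\ref{lim1}). Using (\ref{shift}) under the integral (\ref{PhiL}) gives
\begin{equation}
\Phi_L(x/t)\,\varphi_\pm=\Phi_L(\pm v(k))\,\varphi_\pm+\cO(L^3/t)\quad\text{in }L^2,
\end{equation}
which proves (\ref{lim2}).

We can now integrate (\ref{deq}). Its source has Fourier support in a fixed ball, where $\omega$ and the TT projector are bounded. By the Leibniz rule it is a finite sum of terms obtained by applying these operators to a free wave multiplied by $U$ or by a derivative of $U$. By (\ref{Uest}), all the terms are $\cO(t^{-3/2})$ in $L^2$ except those with an undifferentiated $U_\nu$.

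The coefficient of $U_\nu$ is the Euler-Lagrange derivative of $\int S_\nu$. It is a rotation invariant differential operator with constant coefficients acting on a TT tensor, so it is already TT and can be read from (\ref{Sint}). Thus
\begin{equation}
i\dot d=\omega d+4i\omega\,(U_\nu\,p)^{TT}+\big(U_\nu\,\omega^2(\kappa-1)q\big)^{TT}+\cO(t^{-3/2}).
\end{equation}
We express $q$ and $p$ through $\psi_1$ and $\bar\psi_1$, and use (\ref{Uest}) and (\ref{lim2}). The result, in $L^2$, is
\begin{equation}
i\partial_t\big(e^{i\omega t}\hat d\,\big)=-\frac{c\,\omega}{t}\Big[(1+\kappa)\Phi(v)\,\hat f+e^{2i\omega t}(\kappa-3)\Phi(-v)\,\hat{\bar f}\,\Big]+\cO(t^{-8/7}).
\end{equation}
The first term integrates to the logarithm in (\ref{main}). The integral of the second converges with a tail $\cO(1/t)$, because $\omega$ is bounded away from zero on the support. The integral of the remainder converges with a tail $\cO(t^{-1/7})$. This proves (\ref{main}).

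If $f\neq0$, then $\Phi$ is strictly positive, and $\Theta$ is nowhere zero on the support of $\hat f$ when $\alpha\neq\alpha'$. Consequently, for a given packet and given values of the other couplings, there is at most one admissible $\alpha$ for which $\psi_3$ stays bounded in the energy norm. For every other value the propagation is not asymptotically free at third order, whatever the high derivative terms are.

\section{Comparison with General Relativity}\label{sec6}

We now take $\cV_h=0$ and $\alpha'=0$. We set $\beta=1$, which can be achieved by rescaling $t$ and replacing $\alpha$ by $\alpha/\beta$. For $\alpha=0$ the preservation of the Hamiltonian constraint gives $\nabla^2\mu=\mu\,\pi^{ij}\pi_{ij}/g$. Since $\mu$ vanishes at infinity, the maximum principle gives $\mu=0$. The solution is then a maximally sliced vacuum solution of GR, as found in \cite{BR10}.

Here $\kappa=1$, $v=n=k/|k|$ and $c=\alpha/(4(2-\alpha))$. Equation (\ref{Theta}) becomes $\Theta=\omega\,T(n)$, with
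\begin{equation}\label{T}
T(n)=2c\,\Phi(n)=\frac{\alpha}{4\pi(2-\alpha)}\int_{S^2}\frac{F(n')}{|n-n'|}\,d\Omega',\qquad F(n)=\int_0^\infty|\hat f(kn)|^2k^2dk .
\end{equation}
Combining (\ref{main}) with (\ref{rem}), the exact solutions of the two theories satisfy
\begin{equation}\label{exact}
\big\|\psi^{\alpha}-\psi^{GR}-\eps^3e^{-i\omega t}\big(i\omega T f\log t+b\big)\big\|_{L^2}\leq C\big(\eps^3t^{-1/7}+\eps^4t^3\big)
\end{equation}
for $\eps>0$, $t\geq1$ and $\eps(1+t)\leq c_0$. The logarithm dominates both $b$ and the error in the whole range $1\ll t\leq\eps^{-1/3}$.

Since $i\omega\psi_1=-\partial_t\psi_1$, the logarithmic term is the first order effect of the replacement $t\to t-\eps^2T(n)\log t$. To leading order $\eps^2F=16\pi G\,dE/d\Omega$, and we obtain (\ref{delay}). For $0<\alpha<2$ it is a delay in every direction, the same for all frequencies and both polarizations.

The expansion $|n-n'|^{-1}=\sum_lP_l(n\cdot n')$ gives the multipoles
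\begin{equation}\label{Tlm}
T_{lm}=\frac{\alpha}{2-\alpha}\,\frac{F_{lm}}{2l+1}.
\end{equation}
For $\alpha\neq0$ the delay therefore determines the angular distribution of the energy, and it is isotropic only if that distribution is. For instance, the quadrupolar pattern $dE/d\Omega\propto1+6\cos^2\theta+\cos^4\theta$, with total energy $E$, gives
\begin{equation}
\delta t=\frac{4G\alpha E}{2-\alpha}\Big[1+\frac27P_2(\cos\theta)+\frac1{126}P_4(\cos\theta)\Big]\log t .
\end{equation}

Finally we show that the anisotropy is visible in the curvature. Consider the spacetime metric $-N^2dt^2+g_{ij}(dx^i+N^idt)(dx^j+N^jdt)$. Through order $\eps^2$ the fields $q$ and $P$ are the same in the two theories. So is $\chi$, because $K=\mathrm{diag}(0,c)$ for all $k$. So is the shift, because $u$ enters $V$ in (\ref{VW}) only at third order. The two metrics thus differ by
\begin{equation}
-2\eps^2U_\nu\,(dt^2+dx^2)+\cO(\eps^3).
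\end{equation}
At order $\eps^2$, the difference $\delta C$ of the Weyl tensors is the linearized Weyl tensor of this perturbation. It is unaffected by changes of coordinates of order $\eps^2$ in either spacetime.

Let $\ell=\partial_t+\partial_r$, let $e_A$ be an orthonormal frame on the spheres, and let $D_{\langle A}D_{B\rangle}$ be the trace free Hessian of the unit sphere. The component $\delta C_{\ell A\ell B}$ is the trace free part of the linearized Riemann component
\begin{equation}
\delta R_{\ell A\ell B}=\eps^2\big(2e_A^ie_B^j\,\partial_i\partial_jU_\nu+\delta_{AB}\,\ell^a\ell^b\partial_a\partial_bU_\nu\big),
\end{equation}
that is, $2\eps^2r^{-2}D_{\langle A}D_{B\rangle}U_\nu$. The limit (\ref{lim1}) may be differentiated along rotations. Indeed, it is quadratic in $f$, so it holds for pairs of packets by polarization, and the rotation generators map packets to packets. On the cone $r=t$ it gives $U_\nu=-T(n)/(2r)+\cO(r^{-8/7})$, together with its angular derivatives. Hence, at order $\eps^2$,
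\begin{equation}\label{Weyl}
\delta C_{\ell A\ell B}=-\eps^2\Big[\frac{D_{\langle A}D_{B\rangle}T}{r^3}+\cO(r^{-22/7})\Big].
\end{equation}
This is the component $\Psi_0$, for which peeling requires a decay $r^{-5}$. By (\ref{Tlm}), the $r^{-3}$ term is nonzero exactly when $\alpha\neq0$ and the energy flux has a multipole with $l\geq2$.

\section{Discussion and conclusions}\label{sec7}

We have carried the wave zone analysis of the kinetic-conformal theory two orders beyond the results of \cite{MPR1,MPR2}. At low energies the radiative variables coincide with those of GR through second order, at all times. Every second order effect in the TT field, such as the leading nonlinear memory, is therefore the same in both theories. At third order they separate by the logarithm (\ref{main}).

The cause is the instantaneous self-interaction (\ref{H4low}). An outgoing wave sources a lapse of order $1/t$, which acts back on it through a term $\cO(1/r^2)$ of the wave equation. That term lies within the remainder of \cite{MPR1}, but it is resonant. The delay of each wave front depends on the energy of the entire signal, including the part that travels behind it.

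In the complete theory the same mechanism gives the phase (\ref{Theta}). The high derivative couplings enter it only through the dispersion relation. This answers the question, raised in \cite{MPR1}, of whether the Newtonian background interacts with the radiation in that theory: it does, at third order in the amplitude.

The result has the following limits. It concerns vacuum wave packets. In the complete theory it is a statement about the coefficients of the amplitude expansion, whose convergence we have not proved, and we have computed only the part of the logarithm that depends on $\alpha$. At low energies it holds for exact solutions, but on the finite time intervals of (\ref{exact}), where the phase is still small. We expect the logarithm to exponentiate at later times, as it does for Hartree equations. A proof would require a global existence theorem, which we leave open.

\end{document}
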